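\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\cond}[1]{\ensuremath{(\mathsf{#1})}}

\begin{document}

\title{Descent for regular epimorphisms and Taylor terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Reg(\Ac)$ be the category of regular epimorphisms in a regular category $\Ac$. Everaert proved that its descent morphisms are effective when $\Reg(\Ac)$ is regular. We obtain this conclusion under a strictly weaker hypothesis, which requires no pushouts and follows from congruence modularity. For an arbitrary variety $\Vc$ we describe all effective descent morphisms of $\Reg(\Vc)$. They coincide with the descent morphisms if, and only if, $\Vc$ has a Taylor term. They coincide with the regular epimorphisms if, and only if, $\Vc$ has Day terms of a special kind; such terms need not exist in a $4$-permutable variety, even one with a majority term.
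\end{abstract}

\maketitle

\section{Introduction}

In a finitely complete category every effective descent morphism is a descent morphism, and every descent morphism is a regular epimorphism. Barr exactness makes the three classes equal. In a category which is not exact, one would like to describe the smallest class and to know when each of the two inclusions is an equality.

We study these questions for the category $\Reg(\Ac)$ whose objects are the regular epimorphisms of a regular category $\Ac$ and whose morphisms are commutative squares. Janelidze and Sobral \cite{JS} proved that the three classes agree in $\Reg(\Ac)$ if $\Ac$ is exact Goursat. The strongest result we know is Everaert's \cite{Everaert}: if $\Ac$ has pushouts of regular epimorphisms by regular epimorphisms, the three classes agree precisely when $\Reg(\Ac)$ is regular, and then they also agree in $\Ac$. This does not tell us which morphisms are of effective descent when $\Reg(\Ac)$ is not regular, as happens for sets, monoids and lattices. Nor does it identify the varieties for which $\Reg(\Ac)$ is regular.

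We first replace the regularity of $\Reg(\Ac)$ by a condition \cond{P} on congruences. It is equivalent to the effectiveness of all descent data along degreewise regular epimorphisms (Theorem \ref{general}), and one has strict implications
\[
\Reg(\Ac)\text{ is regular}\ \Longrightarrow\ \Ac\text{ has modular congruence lattices}\ \Longrightarrow\ \cond{P}.
\]
For a variety $\Vc$ we then answer the questions completely. Theorem \ref{description} describes the effective descent morphisms of $\Reg(\Vc)$, with no hypothesis on $\Vc$. Theorem \ref{taylor} says that every descent morphism of $\Reg(\Vc)$ is effective if and only if $\Vc$ satisfies \cond{P}, if and only if $\Vc$ has a Taylor term. Thus, for varieties, our hypothesis cannot be weakened. Theorem \ref{day} gives a Mal'tsev condition equivalent to all regular epimorphisms of $\Reg(\Vc)$ being of effective descent.

Several ingredients come from universal algebra. The premise of \cond{P} is the property that appears in Gumm's Shifting Lemma \cite{Gumm}. That a Taylor term implies \cond{P} follows from a theorem of Kearnes and Kiss on pentagons in congruence lattices \cite[Theorem 4.16(2)]{KK}; we include a short direct proof, but this implication is theirs. The converse rests on Taylor's theorem \cite{Taylor}. For regular epimorphisms of equivalence relations and their connection with joins, see Bourn \cite{Bourn}.

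We follow the terminology of \cite{JST}. Let $p\colon E\to B$ be a morphism in a finitely complete category. A \emph{descent datum} for $p$ is an algebra for the monad $E\times_B-$ on the slice over $E$. It consists of a morphism $g\colon P\to E$ and an action $E\times_BP\to P$. The comparison functor $K^p$ sends $f\colon A\to B$ to the projection $E\times_BA\to E$ with the action $(e,(e',a))\mapsto(e,a)$.

\begin{definition}
A descent datum is \emph{effective} if it is isomorphic to some $K^p(f)$. The morphism $p$ is a \emph{descent morphism} if $K^p$ is full and faithful, and an \emph{effective descent morphism} if, in addition, all its descent data are effective.
\end{definition}

An equivalence relation $\sigma$ on $P$ is a \emph{discrete fibration} over the kernel pair $\Eq(p)$, via $g\colon P\to E$, if $\sigma\le\Eq(pg)$ and, whenever $pg(u)=p(e)$, there is a unique $w$ with $u\,\sigma\,w$ and $g(w)=e$. Here and below we use generalised elements, as is customary in regular categories. The following facts are in \cite{JST}.

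\begin{lemma}\label{known}
\begin{enumerate}
\item The descent morphisms of a finitely complete category are its pullback-stable regular epimorphisms.
\item A regular epimorphism $p$ of a regular category is an effective descent morphism exactly when every equivalence relation which is a discrete fibration over $\Eq(p)$ is a kernel pair. In an exact category this is always so.
\end{enumerate}
\end{lemma}

\section{Main results}

Let $\Ac$ be a regular category. By a \emph{congruence} we mean a kernel pair. We write $\Delta$ and $\nabla$ for the least and the greatest congruence, and juxtaposition for the composition of relations. For a regular epimorphism $q\colon P\to A$, the inverse image $q^{-1}$ is an order isomorphism from the congruences on $A$ to the congruences on $P$ above $\Eq(q)$. Pushouts of regular epimorphisms by regular epimorphisms correspond to binary joins of congruences; we do not assume that they exist.

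We identify $\Reg(\Ac)$ with the equivalent category of pairs $(E,\theta)$, where $\theta$ is a congruence on $E$. A morphism $(E,\theta)\to(B,\beta)$ is a morphism $p\colon E\to B$ with $\theta\le p^{-1}\beta$. Finite limits are formed in $\Ac$ and carry the meet of the inverse images of the given congruences. The forgetful functor to $\Ac$ is faithful and has the right adjoint $E\mapsto(E,\nabla)$. It follows that $p$ is a regular epimorphism in $\Reg(\Ac)$ if and only if it is one in $\Ac$ and $p^{-1}\beta$ is the join of $\theta$ and $\Eq(p)$.

\begin{lemma}\label{data}
Let $p\colon(E,\theta)\to(B,\beta)$ be such that $p\colon E\to B$ is an effective descent morphism in $\Ac$. All descent data for $p$ in $\Reg(\Ac)$ are effective if and only if the following holds. For every pullback
\[
\xymatrix{
P\ar[r]^q\ar[d]_g & A\ar[d]^f\\
E\ar[r]_p & B}
\]
in $\Ac$, with $\rho=\Eq(q)$ and $\bar\theta=g^{-1}\theta$, every congruence $\pi$ on $P$ satisfying
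\begin{equation}\label{shift}
\bar\theta\wedge\rho\pi\rho=\pi
\end{equation}
has the form $\bar\theta\wedge\gamma$ for a congruence $\gamma\ge\rho$.
\end{lemma}
\begin{proof}
A descent datum in $\Reg(\Ac)$ is a descent datum $g\colon P\to E$ in $\Ac$, together with a congruence $\pi$ on $P$ for which $g$ and the action are morphisms of $\Reg(\Ac)$. We may assume that the datum in $\Ac$ is $K^p(f)$. Now $g$ is a morphism when $\pi\le\bar\theta$. The action is a morphism when the relations $u\,\pi\,v$, $u\,\rho\,u'$, $v\,\rho\,v'$ and $u'\,\bar\theta\,v'$ imply $u'\,\pi\,v'$. Together these two conditions amount to \eqref{shift}.

Since the comparison functor for $\Ac$ is full and faithful, this datum is effective precisely when $\pi=\bar\theta\wedge q^{-1}\alpha$ for a congruence $\alpha\le f^{-1}\beta$. The last inequality may be dropped: as $\bar\theta\le q^{-1}f^{-1}\beta$, we can always replace $\alpha$ by $\alpha\wedge f^{-1}\beta$.
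\end{proof}

This suggests the following condition on $\Ac$.
\begin{itemize}
\item[\cond{P}] \emph{If $\theta$, $\rho$ and $\pi$ are congruences on one object and $\theta\wedge\rho\pi\rho=\pi$, then $\theta\wedge\gamma=\pi$ for some congruence $\gamma\ge\rho$.}
\end{itemize}
When joins exist, the conclusion reads $\theta\wedge(\rho\vee\pi)=\pi$.

\begin{theorem}\label{general}
For a regular category $\Ac$, the following conditions are equivalent:
\begin{enumerate}
\item $\Ac$ satisfies \cond{P};
\item for every morphism of $\Reg(\Ac)$ whose underlying morphism is a regular epimorphism in $\Ac$, all descent data are effective.
\end{enumerate}
When they hold, every regular epimorphism in $\Ac$ and every descent morphism in $\Reg(\Ac)$ is an effective descent morphism.
\end{theorem}
\begin{proof}
Assume (1). We first show that a regular epimorphism $p\colon E\to B$ is of effective descent in $\Ac$. Let $\sigma$ be a discrete fibration over $\Eq(p)$ via $g\colon P\to E$, so that $\sigma\wedge\Eq(g)=\Delta$. Let $s_1,s_2\colon\sigma\to P$ be the projections, and consider on the object $\sigma$ the congruences
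\[
\pi=\Eq(s_1),\qquad\rho=\Eq(s_2),\qquad\theta=\Eq(gs_1).
\]
Both $\pi$ and $\rho$ lie in the equivalence relation $s_1^{-1}\sigma$. Hence
\[
\pi\le\theta\wedge\rho\pi\rho\le s_1^{-1}(\Eq(g)\wedge\sigma)=\pi .
\]
Take $\gamma$ as in \cond{P}. Since $\gamma\ge\Eq(s_1)$, we have $\gamma=s_1^{-1}\delta$ for a congruence $\delta$ on $P$, and $\theta\wedge\gamma=\pi$ gives $\Eq(g)\wedge\delta=\Delta$.

We claim that $\sigma=\delta\wedge\Eq(pg)$. If $u\,\sigma\,v$, then $(u,v)\,\rho\,(v,v)$, so $u\,\delta\,v$. Conversely, let $u\,\delta\,v$ and $pg(u)=pg(v)$. There is a $w$ with $u\,\sigma\,w$ and $g(w)=g(v)$. Then $(w,v)$ lies in $\Eq(g)\wedge\delta$, so $w=v$. Thus $\sigma$ is a congruence, and Lemma \ref{known}(2) applies. Condition (2) now follows from Lemma \ref{data}.

Assume (2). Giving every object the congruence $\nabla$, we see that the regular epimorphisms of $\Ac$ are of effective descent. For congruences $\theta,\rho,\pi$ on $E$, apply Lemma \ref{data} to the quotient $(E,\theta)\to(E/\rho,\nabla)$, with $f$ the identity. This gives \cond{P}.

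Finally, a descent morphism of $\Reg(\Ac)$ is a regular epimorphism in $\Ac$, so (2) applies to it.
\end{proof}

The next corollary contains the results of \cite{Everaert} quoted in the introduction, the necessity of regularity there being immediate from Lemma \ref{known}(1).

\begin{corollary}\label{modular}
Let $\Ac$ be a regular category with pushouts of regular epimorphisms by regular epimorphisms. If its congruence lattices are modular, then every regular epimorphism in $\Ac$ and every descent morphism in $\Reg(\Ac)$ is an effective descent morphism. The lattices are modular whenever $\Reg(\Ac)$ is regular.
\end{corollary}
\begin{proof}
The premise of \cond{P} implies $\theta\wedge\rho\le\pi\le\theta$. So modularity gives $\theta\wedge(\rho\vee\pi)=(\theta\wedge\rho)\vee\pi=\pi$.

Suppose that $\Reg(\Ac)$ is regular, and let $\theta$ and $\rho\le\gamma$ be congruences on $E$. Let $p\colon E\to B$ be the quotient by $\rho$, and define $\alpha\le\beta$ by $p^{-1}\beta=\theta\vee\rho$ and $p^{-1}\alpha=(\theta\vee\rho)\wedge\gamma$. The pullback of the regular epimorphism $(E,\theta)\to(B,\beta)$ along $(B,\alpha)\to(B,\beta)$ is $(E,\theta\wedge\gamma)\to(B,\alpha)$. It is a regular epimorphism, which means that $(\theta\wedge\gamma)\vee\rho=(\theta\vee\rho)\wedge\gamma$.
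\end{proof}

For the rest of this section, $\Vc$ is a finitary one-sorted variety. A \emph{tolerance} on an algebra $A$ is a reflexive and symmetric relation $T$ which is a subalgebra of $A\times A$. Its relational powers $T^k$ are tolerances, and its transitive closure $T^*$ is a congruence. A morphism $p\colon(E,\theta)\to(B,\beta)$ of $\Reg(\Vc)$ is therefore a regular epimorphism if and only if it is surjective and $\beta=p(\theta)^*$.

Fix a morphism $p\colon(E,\theta)\to(B,\beta)$. A finite nonempty tuple in $B$ \emph{lifts} if it is the image of a tuple lying in one $\theta$-class. Given a homomorphism $f\colon A\to B$, a tuple in $A$ is a \emph{simplex} (for $f$) if its image in $B$ lifts. Simplices of length two and three are \emph{edges} and \emph{triangles}. Any tuple of entries of a simplex is a simplex, and the simplices of a given length form a subalgebra of a power of $A$. If $p$ is surjective, this subalgebra contains the constant tuples, so unary polynomials preserve simplices.

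A set $T$ of edges is \emph{closed} if it is reflexive, symmetric, preserved by the unary polynomials of $A$, and obeys the rule
\begin{equation}\label{rule}
(u,v,w)\text{ a triangle},\quad u\,T\,v,\quad v\,T\,w\qquad\Longrightarrow\qquad u\,T\,w.
\end{equation}
A closed set restricts to an equivalence relation on the entries of any simplex.

\begin{lemma}\label{closed}
Let $p$ be surjective. Every closed set of edges is a tolerance. All descent data for $p$ are effective if and only if, for every $f\colon A\to B$ and every closed $T$, each edge in $T^*$ belongs to $T$.
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{data}. The simplices are the images under $q$ of the tuples lying in one $\bar\theta$-class, and $\rho\pi\rho=q^{-1}q(\pi)$.

If $\pi$ satisfies \eqref{shift}, then $T=q(\pi)$ is a tolerance consisting of edges, and $\pi=\bar\theta\cap q^{-1}T$. The transitivity of $\pi$ gives \eqref{rule}. Conversely, if $T$ is closed, then $\pi=\bar\theta\cap q^{-1}T$ is an equivalence relation preserved by unary polynomials, hence a congruence. It satisfies $q(\pi)=T$, and therefore \eqref{shift}.

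Under this bijection $\rho\vee\pi=q^{-1}(T^*)$. So $\bar\theta\wedge(\rho\vee\pi)=\pi$ holds exactly when each edge in $T^*$ belongs to $T$.
\end{proof}

We now remove the quantification over $f$ and $T$. Write $F(X)$ for the free algebra on a nonempty set $X$, and $\nu$ for the congruence generated by $X\times X$. The $\nu$-class $I(X)$ of the generators consists of the \emph{idempotent} terms, those satisfying $t(x,\dots,x)=x$. For elements $a,b$ of any algebra, put $I(a,b)=\{t(a,b)\mid t\in I(x,y)\}$.

Let $I=I(x,y,z)$. A \emph{translation} of $I$ is a map $u\mapsto t(u,x,y,z)$ with $t$ idempotent. Every unary polynomial of $F(x,y,z)$ has this form for some term $t$, and $t$ is idempotent as soon as the polynomial sends one element of $I$ into $I$.

A triple $(a,b,c)$ in $B$ determines a homomorphism $F(x,y,z)\to B$, and hence edges and triangles in $I$. Call a pair in $I$ \emph{derivable} if it belongs to the least relation on $I$ which contains the edges within $I(x,y)$ and the edges within $I(y,z)$, is preserved by translations, and obeys \eqref{rule}. Consider two conditions on $p$.
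\begin{itemize}
\item[\cond{D}] \emph{Whenever $a\,\beta\,b$, there are $a=b_0,b_1,\dots,b_k=b$ in $I(a,b)$, with $k\ge1$, such that each pair $(b_{i-1},b_i)$ lifts.}
\item[\cond{E}] \emph{For every triple $(a,b,c)$ in one $\beta$-class, each edge within $I(x,z)$ is derivable.}
\end{itemize}

\begin{theorem}\label{description}
Let $\Vc$ be any variety. A morphism $p\colon(E,\theta)\to(B,\beta)$ of $\Reg(\Vc)$ is a descent morphism if and only if it satisfies \cond{D}. It is an effective descent morphism if and only if it satisfies \cond{D} and \cond{E}.
\end{theorem}
\begin{proof}
Descent morphisms are surjective, and so are morphisms satisfying \cond{D} (take $a=b$). So assume that $p$ is surjective. Its pullback along $f\colon(A,\alpha)\to(B,\beta)$ is a regular epimorphism precisely when any two $\alpha$-related elements are joined by a path of edges in their $\alpha$-class. For the morphism $(F(x,y),\nu)\to(B,\beta)$ given by $a\,\beta\,b$, a path from $x$ to $y$ yields \cond{D}. Conversely, assume \cond{D} and let $u\,\alpha\,v$. Write the path from $f(u)$ to $f(v)$ as $d_i(f(u),f(v))$, with $d_i$ idempotent, $d_0=x$ and $d_k=y$. Then the $d_i(u,v)$ form a path of edges in the $\alpha$-class of $u$. By Lemma \ref{known}(1), this proves the first assertion.

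Suppose that $p$ is of effective descent, and fix a triple in one $\beta$-class. The set $D$ of derivable pairs consists of edges. It is reflexive, because constant maps are translations, and symmetric, because its opposite has the same closure properties. On $F(x,y,z)$, let $T$ be the set of edges $(u,v)\in\nu$ such that
\[
(h(u),h(v))\in D\quad\text{for every unary polynomial $h$ with $h(u)\in I$.}
\]
For $u\,\nu\,v$, we have $h(u)\in I$ if and only if $h(v)\in I$. Since polynomials preserve triangles, $T$ inherits reflexivity, symmetry and \eqref{rule} from $D$. It is preserved by polynomials by construction, so it is closed. A polynomial sending an element of $I$ into $I$ acts on $I$ as a translation, so the restriction of $T$ to $I$ is $D$. By \cond{D} we have $x\,T^*\,y\,T^*\,z$. As $T^*$ is a congruence, $T^*=\nu$. Lemma \ref{closed} now shows that every edge within $I$ lies in $T$, hence in $D$. This proves \cond{E}.

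Conversely, assume \cond{D} and \cond{E}, and let $T$ be closed for $f\colon A\to B$. Write $a\approx a'$ if $f(a)\,\beta\,f(a')$ and every edge within $I(a,a')$ lies in $T$.

If $a\,T\,a'$, then $a\approx a'$. Indeed, $T$ is a tolerance, so by idempotence each element of $I(a,a')$ is $T$-related to both $a$ and $a'$, and hence to every element of $I(a,a')$.

The relation $\approx$ is transitive. Let $a_1\approx a_2\approx a_3$, and consider the edges and triangles in $I$ given by $(f(a_1),f(a_2),f(a_3))$. The pairs in $I$ whose value at $(a_1,a_2,a_3)$ lies in $T$ include the edges within $I(x,y)$ and those within $I(y,z)$. They are preserved by translations and obey \eqref{rule}. By \cond{E} they include the edges within $I(x,z)$, so $a_1\approx a_3$.

Thus $a\,T^*\,a'$ implies $a\approx a'$. If $(a,a')$ is also an edge, it follows that $a\,T\,a'$. Lemma \ref{closed} completes the proof.
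\end{proof}

Next we determine when \cond{E} is redundant. A \emph{Taylor term} is an idempotent term $t(x_1,\dots,x_n)$ which, for each $i$, satisfies an identity
\[
t(u_1,\dots,u_n)=t(v_1,\dots,v_n),\qquad u_j,v_j\in\{x,y\},\quad u_i=x,\quad v_i=y.
\]
Taylor's theorem \cite[Section 5]{Taylor} says that if $\Vc$ has no Taylor term, then its clone of idempotent terms has a homomorphism to the clone of projections. Explicitly, there are then maps $\xi\colon I(X)\to X$, for $X$ finite, which fix the variables and satisfy
\begin{equation}\label{xi}
\xi(t(u_1,\dots,u_n))=\xi(u_i)\quad\text{whenever}\quad\xi(t(x_1,\dots,x_n))=x_i,
\end{equation}
for all idempotent terms $t,u_1,\dots,u_n$.

\begin{theorem}\label{taylor}
For a variety $\Vc$, the following conditions are equivalent:
\begin{enumerate}
\item $\Vc$ has a Taylor term;
\item $\Vc$ satisfies \cond{P};
\item every descent morphism in $\Reg(\Vc)$ is an effective descent morphism;
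\item every $p\colon(E,\theta)\to(B,\beta)$ with $p(\theta)=\beta$ is an effective descent morphism in $\Reg(\Vc)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{general} gives $(2)\Rightarrow(3)$. Since $p(\theta)=\beta$ implies \cond{D}, we have $(3)\Rightarrow(4)$.

$(1)\Rightarrow(2)$. Let $t$ be an $n$-ary Taylor term. By Theorem \ref{general} and Lemma \ref{closed}, it suffices to show, for $p$ surjective and $T$ closed, that every edge $(a,c)\in T^k$ lies in $T$. We use induction on $k$. Let $k\ge2$, choose $b$ with $a\,T\,b\,T^{k-1}\,c$, and let $C$ be the $T^*$-class of $a$. Fix $i$. For $\mathbf u\in C^n$, let $t_{\mathbf u}(w)$ be the value of $t$ at $\mathbf u$ with its $i$-th entry replaced by $w$. We claim that
\begin{equation}\label{claim}
t_{\mathbf u}(a)\ T\ t_{\mathbf u}(c)
\end{equation}
for all $\mathbf u\in C^n$.

The $i$-th Taylor identity gives $\mathbf u,\mathbf v\in\{a,b\}^n$ with $t_{\mathbf u}(a)=t_{\mathbf v}(b)$. The tolerance $T^{k-1}$ contains $(b,c)$ and all $(v_j,u_j)$. So it contains $(t_{\mathbf v}(b),t_{\mathbf u}(c))$, which is the edge $(t_{\mathbf u}(a),t_{\mathbf u}(c))$. By induction, \eqref{claim} holds for this $\mathbf u$.

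Now suppose that \eqref{claim} holds for some $\mathbf u$, and that $u_j\,T\,u'_j$ for all $j$. The quadruple
\[
\bigl(t_{\mathbf u'}(a),\ t_{\mathbf u}(a),\ t_{\mathbf u}(c),\ t_{\mathbf u'}(c)\bigr)
\]
is a simplex, being obtained by applying $t$ to the simplices $(u_j',u_j,u_j,u_j')$ for $j\ne i$ and $(a,a,c,c)$. Its consecutive entries are $T$-related, so \eqref{claim} holds for $\mathbf u'$. Any two elements of $C^n$ are linked by such steps, and the claim follows.

Applying the claim for $i=1,\dots,n$, we find that consecutive entries of
\[
\bigl(t(a,a,\dots,a),\ t(c,a,\dots,a),\ \dots,\ t(c,c,\dots,c)\bigr)
\]
are $T$-related. This tuple is a simplex because $(a,c)$ is an edge. Hence $a\,T\,c$.

$(4)\Rightarrow(1)$. Suppose that $\Vc$ has no Taylor term, and take $\xi$ as in \eqref{xi}. Put $(B,\beta)=(F(x,y,z),\nu)$. Let $E$ be free on symbols $\ell_e$ and $r_e$, where $e=(e_1,e_2)$ ranges over $\nu$, and let $\theta$ be generated by the pairs $(\ell_e,r_e)$. Define $p,p_1,p_2\colon E\to B$ by
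\[
p(\ell_e)=e_1,\qquad p(r_e)=e_2,\qquad p_j(\ell_e)=p_j(r_e)=e_j.
\]
Then $p(\theta)=\beta$, while $p_1$ and $p_2$ are constant on $\theta$-classes. We claim that if $p(s)\in I$, then $p_1(s),p_2(s)\in I$ and
\begin{equation}\label{two}
\xi(p(s))\in\{\xi(p_1(s)),\ \xi(p_2(s))\}.
\end{equation}

For $j,k\in\{1,2\}$, let $s_{jk}\in F(x,y,z,x',y',z')$ be obtained from $s$ by the substitution
\[
\ell_e\mapsto e_j(x,y,z),\qquad r_e\mapsto e_k(x',y',z').
\]
Erasing the primes turns $s_{12}$, $s_{11}$, $s_{22}$ into $p(s)$, $p_1(s)$, $p_2(s)$. Since $e_1(x,x,x)=e_2(x,x,x)$, the terms $s_{12}$ and $s_{11}$ become equal when $x',y',z'$ are identified. Likewise $s_{12}$ and $s_{22}$ become equal when $x,y,z$ are identified. In particular all three are idempotent. By \eqref{xi}, the variable $\xi(s_{12})$ equals $\xi(s_{11})$ if it is unprimed, and equals $\xi(s_{22})$ if it is primed. Erasing the primes gives \eqref{two}.

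Consider \cond{E} for the triple $(x,y,z)$ of $B$. By \eqref{two}, $\xi$ takes at most two values on any triangle in $I$. Let
\[
N=\{(u,v)\in I\times I\mid\{\xi(u),\xi(v)\}\ne\{x,z\}\}.
\]
This relation contains all pairs within $I(x,y)$ and all pairs within $I(y,z)$. It is preserved by each translation $h$, since by \eqref{xi} the map $\xi h$ is either $\xi$ or constant. It also obeys \eqref{rule}: if $(u,v,w)$ is a triangle and $(u,w)\notin N$, then $\xi(v)\in\{x,z\}$, so one of $(u,v)$ and $(v,w)$ is not in $N$. Hence $N$ contains every derivable pair. It does not contain the edge $(x,z)$. By Theorem \ref{description}, $p$ is not of effective descent.
\end{proof}

It remains to compare the effective descent morphisms with the regular epimorphisms. In the next theorem, the equivalence of the first two conditions is Everaert's.

\begin{theorem}\label{day}
For a variety $\Vc$, the following conditions are equivalent:
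\begin{enumerate}
\item every regular epimorphism in $\Reg(\Vc)$ is an effective descent morphism;
\item $\Reg(\Vc)$ is regular;
\item for some $n$ there are terms $m_0,\dots,m_n$ in $x,y,z,w$ with $m_0=x$, $m_n=w$ and
\begin{align*}
m_i(x,y,y,w)&=m_i(x,x,x,w)&&\text{for all $i$,}\\
m_i(x,y,y,w)&=m_{i+1}(x,y,y,w)&&\text{for even $i<n$,}\\
m_i(x,x,w,w)&=m_{i+1}(x,x,w,w)&&\text{for odd $i<n$;}
\end{align*}
\item if $T$ is a tolerance on an algebra of $\Vc$ and $a\,T^*\,b$, then $a$ and $b$ are joined by a $T$-path in $I(a,b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The category $\Reg(\Vc)$ has finite limits and coequalisers. By Lemma \ref{known}(1) and Theorem \ref{description}, condition (2) therefore says that every regular epimorphism is a descent morphism, that is, satisfies \cond{D}. So $(1)\Rightarrow(2)$, and taking $T=p(\theta)$ gives $(4)\Rightarrow(2)$. Corollary \ref{modular} gives $(2)\Rightarrow(1)$.

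$(2)\Rightarrow(3)$. Let $\theta$ be the congruence on $F(x,y,z,w)$ generated by $(x,y)$ and $(z,w)$. Identifying $z$ with $y$ defines a regular epimorphism
\[
(F(x,y,z,w),\theta)\to(F(x,y,w),\nu).
\]
Condition \cond{D} for the pair $(x,w)$ gives binary terms $d_0=x,d_1,\dots,d_k=w$ and terms $s_i,t_i$ such that
\begin{gather*}
s_i(x,y,y,w)=d_{i-1}(x,w),\qquad t_i(x,y,y,w)=d_i(x,w),\\
s_i(x,x,w,w)=t_i(x,x,w,w).
\end{gather*}
The sequence $x,s_1,t_1,\dots,s_k,t_k,w$ is as required.

$(3)\Rightarrow(4)$. The identities force each $m_i$ to be idempotent. Let $a\,T^k\,b$. We use induction on $k$, the case $k=1$ being clear. For $k\ge2$, choose $c$ with $a\,T^{k-1}\,c\,T^{k-1}\,b$ and put
\[
u_i=m_i(a,c,c,b)=m_i(a,a,a,b),\qquad v_i=m_i(a,a,b,b).
\]
These elements lie in $I(a,b)$, and $u_i\,T^{k-1}\,v_i$. By induction, $u_i$ and $v_i$ are joined by a $T$-path in $I(u_i,v_i)\subseteq I(a,b)$. We have $u_0=v_0=a$ and $u_n=v_n=b$, and for each $i<n$ either $u_i=u_{i+1}$ or $v_i=v_{i+1}$. So these paths combine to a path from $a$ to $b$.
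\end{proof}

\section{Examples}

\subsection{Sets and monoids}
Suppose that $\Vc$ is nontrivial and that its only idempotent terms are the variables. This covers sets, semigroups, monoids and commutative monoids. Condition \cond{D} says that every pair in $\beta$ lifts. We have $I=\{x,y,z\}$, and each translation is the identity or a constant. Given \cond{D}, the edge $(x,z)$ is thus derivable exactly when $(x,y,z)$ is a triangle. So the effective descent morphisms of $\Reg(\Vc)$ are those for which \emph{every triple in a $\beta$-class lifts}. This parallels the description for finite preorders in \cite{JSpre}.

\subsection{Semilattices and lattices}
Here $x\wedge y$ is a Taylor term. If $a\le b$ then $I(a,b)=\{a,b\}$, and in general $I(a,b)$ contains the path $a$, $a\wedge b$, $b$. By Theorems \ref{description} and \ref{taylor}, the effective descent morphisms are those for which \emph{every comparable pair in $\beta$ lifts}.

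The category $\Reg(\Vc)$ is not regular in either case. Take the chain $0<1<2<3$ with $\theta$-classes $\{0,1\}$ and $\{2,3\}$, and identify $1$ with $2$. This is a regular epimorphism onto a three-element chain with $\beta=\nabla$, and the pair of endpoints does not lift. Since lattices are congruence modular and semilattices are not, both implications displayed in the introduction are strict.

\subsection{$n$-Permutable varieties}
The terms of Theorem \ref{day} satisfy $m_i(x,y,y,x)=x$. Up to a shift of the index, they are therefore Day terms \cite{Day}. The additional requirement is that $m_i(x,y,y,w)$ be independent of $y$.

By \cite{HM}, a variety is $n$-permutable if and only if it has ternary terms $h_0=x,h_1,\dots,h_n=z$ with $h_i(x,x,z)=h_{i+1}(x,z,z)$. Our terms provide these: put $h_i=m_i(x,x,y,z)$ for even $i$ and $h_i=m_i(x,y,z,z)$ for odd $i$. For $n=3$ the converse holds, with $m_1=h_1(x,y,z)$ and $m_2=h_2(y,z,w)$. This is the case of varieties in the theorem of Janelidze and Sobral.

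Their theorem does not extend to $n=4$, even in the presence of a majority term. Equip the chain $0<*<1$ with its median operation and with
\begin{align*}
h_1(x,y,z)&=\begin{cases}x&\text{if $y=z$ or $*\notin\{x,y,z\}$,}\\ {*}&\text{otherwise,}\end{cases}\\
h_2(x,y,z)&=\begin{cases}x+y+z\bmod2&\text{if $*\notin\{x,y,z\}$,}\\ {*}&\text{otherwise,}\end{cases}
\end{align*}
and $h_3(x,y,z)=h_1(z,y,x)$. Then $h_1(x,z,z)=x$. Both $h_1(x,x,z)$ and $h_2(x,z,z)$ equal $x$ if $*\notin\{x,z\}$, and equal $*$ otherwise. The remaining identities follow by symmetry, so this algebra generates a $4$-permutable variety $\Vc$ with a majority term.

Let $T$ consist of all pairs except $(0,1)$ and $(1,0)$. If one of the four operations takes the values $0$ and $1$ on two triples, then in some position one triple has $0$ and the other has $1$. So $T$ is a tolerance, and $0\,T^*\,1$. But $\{0,1\}$ is a subalgebra, so condition (4) of Theorem \ref{day} fails. In $\Reg(\Vc)$ every descent morphism is effective, yet some regular epimorphism is not a descent morphism.

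\subsection{Non-exact categories}\label{nonexact}
Corollary \ref{modular} applies to every relatively congruence modular quasivariety. In that setting, the first step in the proof of Theorem \ref{general} is a form of the weak extension principle of Kearnes and McKenzie \cite{KM}.

Condition \cond{P} can also hold in the absence of pushouts. Let $\Ac$ be the category of abelian groups with finitely many elements of order $2$. It is closed under subgroups and finite products, hence regular. The congruences on $X$ are the subgroups whose quotient lies in $\Ac$. Suppose that $\theta\cap(\rho+\pi)=\pi$. Then $\theta/\pi$ embeds in $X/(\rho+\pi)$. The injective hull $J$ of $\theta/\pi$ has the same elements of order $2$ as $\theta/\pi$, so it lies in $\Ac$. Extend $\theta/\pi\to J$ to $X/(\rho+\pi)$. The kernel $\gamma$ of the resulting map $X\to J$ is as required in \cond{P}.

To see that joins may fail to exist, write an abelian group $G$ as $F/N$ with $F$ free, and put
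\begin{equation}\label{presentation}
X=F\oplus N,\qquad\pi=0\oplus N,\qquad\rho=\{(u,u)\mid u\in N\}.
\end{equation}
Then $X$, $X/\pi$ and $X/\rho$ are free, and $X/(\rho+\pi)\cong G$. Let $G$ be an infinite vector space over $\mathbb Z/2$. A join of $\rho$ and $\pi$ would lie in every subgroup of index $2$ above $\rho+\pi$. It would thus equal $\rho+\pi$, which is not a congruence.

\section{Remarks}

\subsection{}
The implication $(3)\Rightarrow(2)$ of Theorem \ref{taylor} is false for general regular categories. Let $\Ac$ be the category of reduced abelian groups, which is closed under subgroups, products and extensions. In \eqref{presentation} take $G=\mathbb Q$, and let $\theta=\mathbb Ze\oplus N$ for a basis element $e\notin N$ of $F$. Then $X/\theta$ is free and $\theta\cap(\rho+\pi)=\pi$, but the only congruence above $\rho+\pi$ is $X$. So \cond{P} fails.

Nevertheless, every descent morphism $p\colon(E,\theta)\to(B,\beta)$ of $\Reg(\Ac)$ is effective. All subgroups of $\mathbb Z$ are congruences, so pulling back along the morphisms $(\mathbb Z,\mathbb Z)\to(B,\beta)$ shows that $p(\theta)=\beta$. Next, $p$ is of effective descent in $\Ac$: it is so for abelian groups, and if $E\times_BA$ is reduced, then so is the kernel of $A\to B$, and hence so is $A$. Finally, in the situation of Lemma \ref{data}, the group $P/(\rho+\pi)$ has the reduced subgroup $\bar\theta/\pi$, with reduced quotient $A/f^{-1}\beta$. So $\gamma=\rho+\pi$ is a congruence, and it satisfies $\bar\theta\wedge\gamma=\pi$.

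We do not know whether the implication holds for all Barr exact categories.

\subsection{}
Everaert gives two sufficient conditions for the regularity of $\Reg(\Ac)$. Condition $(\mathsf G^-)$ requires that, for every regular epimorphism $(E,\theta)\to(B,\beta)$, the induced map $\theta\to\beta$ be a pullback-stable epimorphism. Condition $(\mathsf{Id}^-)$ is the analogue for kernels in a pointed category. He notes in \cite[Section 4.1]{Everaert} that he knows no example covered by neither. Theorem \ref{day} provides a non-pointed one.

Let $\Vc$ be an ideal determined variety which is not $3$-permutable \cite{BR}. Then $\Reg(\Vc)$ is regular \cite[Section 3.2]{Everaert}. Let $\Wc$ be the variety whose operations are the idempotent terms of $\Vc$, subject to all identities they satisfy in $\Vc$. The terms $m_i$ are idempotent, so $\Reg(\Wc)$ is regular. The variety $\Wc$ contains the empty algebra, so it is not pointed. Every element of a $\Wc$-algebra is a subalgebra, and $\emptyset\to1$ is not an epimorphism. Hence pullback-stable epimorphisms in $\Wc$ are surjective. Condition $(\mathsf G^-)$ would thus make the image of each congruence under a surjection a congruence. By \cite[Theorem 6.8]{CKP}, $\Wc$ would be $3$-permutable, and then so would $\Vc$.

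\end{document}
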